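# Stationary Solutions of the Smoluchowski Aggregation Equation at and Beyond the Locality Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kolmogorov spectrum of the Smoluchowski equation with a source requires a local kernel: if $K\sim m_1^\mu m_2^\nu$ for $m_1\ll m_2$, then $a=\nu-\mu$ must be less than one. We determine the stationary spectrum for $a\ge1$, for positive kernels of arbitrary shape, when clusters are removed above a large mass $M$. For $a=1$ it is the Kolmogorov power law multiplied by $\pi^2\sqrt J/[\ln^2\!M\,\sin^2(\pi\ln m/\ln M)]$, where $J$ is the mass flux. This law is independent of the shapes of the source and the kernel. We also find the crossover which joins it to the Kolmogorov spectrum in the window $1-a\sim1/\ln^2M$. For $a>1$ the spectrum at large masses is proportional to $(\ln M)^{a/2}M^{-1}m^{-\nu}$, with an explicit constant that depends on the whole source. This corrects the amplitude given in the literature. The asymptotic formulae are proved pointwise in mass, for every stationary solution.

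## I. Introduction

Consider clusters of integer mass which are injected at rates $s_m$, merge at rates $K_{ij}$, and are removed when their mass exceeds $M$. In mean field theory the stationary concentrations $c_m\ge0$ satisfy

$$
0=\frac12\sum_{i+j=m}K_{ij}c_ic_j-c_m\sum_{j=1}^MK_{mj}c_j+s_m,\qquad 1\le m\le M. \tag{1}
$$

The source is fixed, with $s_1>0$, $s_m\ge0$, and $s_m=0$ for $m>m_0$. We write

$$
S=\sum s_m,\quad J=\sum ms_m,\quad p_m=s_m/S,\quad \bar m=J/S,\quad \ell=\ln M .
$$

The kernel is symmetric. For $i\le j$ we assume that

$$
K_{ij}=i^\mu j^\nu k_{ij},\qquad k_{ij}\ge k_0>0,\qquad |k_{ij}-1|\le k_1(i/j)^\delta, \tag{2}
$$

with $0<\delta\le1$. An overall rate constant can be absorbed into $c_m$. We put $\zeta=\mu+\nu$ and $a=\nu-\mu$. For example, the shear kernel has $a=1$ and the free-molecular kernel has $a=7/6$.

Equation (1) always has a solution. Indeed, its time-dependent version leaves a large simplex $\{c\ge0,\ \sum c_m\le B\}$ invariant, so Brouwer's theorem applies. Every solution is strictly positive because $s_1>0$. We do not need uniqueness.

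Connaughton, Rajesh and Zaboronski [1] computed the constant flux spectrum $Cm^{-(3+\zeta)/2}$ for homogeneous kernels, and showed that it is admissible when $a<1$. They suggested that otherwise the stationary state depends on the details of the source and sink. It has since been proved that for $a\ge1$ there is no stationary state without a sink [2, 3]. In this paper we find the stationary state for $a\ge1$ with the sink in place.

In Sec. II we obtain the spectra by scaling arguments, discuss earlier work and state the results. In Sec. III we derive exact flux identities and a renewal lemma. Sections IV and V contain the proofs for the nonlocal and marginal cases. Section VI discusses universality, Sec. VII gives examples, and Sec. VIII is a summary.

## II. Scaling Derivation of the Stationary Spectra

The substitution $n_m=m^\mu c_m$ (see [2]) turns Eq. (1) into the same equation for $n_m$, with the symmetric kernel $Q_{ij}=j^ak_{ij}$, $i\le j$. Define

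$$
N=\sum n_m,\qquad Z=\sum m^an_m,\qquad L=(Z/N)^{1/a}\in[1,M].
$$

We first argue heuristically. These arguments are not used in the proofs.

Let $a>1$. A cluster of mass $m$ absorbs freshly injected clusters at rate $m^aN$, and is itself absorbed by very heavy clusters at rate $Z$. Its probability of survival therefore decays with mass at the local rate $\theta(m/L)$, where $\theta(x)>0$ solves

$$
\sum_ip_ie^{i\theta(x)}=1+x^{-a}. \tag{3}
$$

The function $\theta$ is smooth, with $\theta'<0$ and $\theta\le\ln(1+x^{-a})$. The probability of reaching the sink is about $e^{-LI}$, where $I=\int_0^\infty\theta\,dx<\infty$. Mass balance requires this probability to be of order $1/M$, so $L\approx\ell/I$.

Now let $a=1$. Put $G=\sum_{i\le m}in_i$, with total $T$. If only collisions between very different masses are kept, constancy of the mass flux reads

$$
J=G(T-G)+G\,\frac{dG}{d\ln m}.
$$

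For $G$ to take a logarithmic time $\ell$ to pass through $T/2$, we need $J-T^2/4\approx\pi^2J/\ell^2$. Then $G-T/2$ is a tangent function of $\ln m$. A similar factor $\pi^2/\ell^2$ is familiar from fronts with a cutoff [4].

Parts of this picture are known at a formal level. Following Horvai, Nazarenko and Stein [5], Ball *et al.* [6, 7] replaced Eq. (1) by a differential equation. For a monomer source and $a>1$ they obtained

$$
c_m\approx\sqrt{(a-1)J\ln M}\;M^{-1}M^{m^{1-a}}m^{-\nu} \tag{4}
$$

in our normalization. Krapivsky, Mendes and Redner [8] treated the time-dependent problem without a sink by a quasi-static approximation, which contains the monomer case of Eq. (3). That problem was studied further in [9–11]. Logarithmic corrections at $a=1$ were discussed in [8, 9, 12], and for models with evaporation or shattering in [13]. We know of no proof of the large $M$ behavior of Eq. (1) for $a\ge1$, and of no earlier statement of Eqs. (8)–(10) below.

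The scaling arguments discard collisions between comparable masses. This needs justification, since in the local regime such collisions can sustain log-periodic spectra [14]. We prove the following two results. A statement for, say, $1\ll m\ll M$ holds along every sequence of solutions and masses with $m\to\infty$ and $M/m\to\infty$. It is therefore uniform in that range.

**Theorem 1 (nonlocal kernels).** *Fix $a>1$ and put $L_0=\ell/I$. As $M\to\infty$, every solution of Eq. (1) satisfies*

$$
c_m=\sqrt S\,L_0^{-a/2}\,m^{-\mu}\,[p_m+o(1)]\qquad\text{for fixed }m, \tag{5}
$$

$$
L_0^{-1}\ln c_m\to-\int_0^x\theta(t)\,dt\qquad\text{if }m/L_0\to x\in(0,\infty), \tag{6}
$$

$$
c_m=\frac{\sqrt S\,L_0^{a/2}}{M\,m^{\nu}}\exp\left[\frac{(1+o(1))\,L_0^a}{(a-1)\,\bar m\,m^{a-1}}+o(1)\right]\qquad\text{for }L_0\ll m\le M. \tag{7}
$$

**Theorem 2 (marginal kernels).** *If $a=1$, every solution of Eq. (1) satisfies*

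$$
c_m=(1+o(1))\,\frac{\pi^2\sqrt J}{\ell^2\sin^2(\pi\ln m/\ell)}\;m^{-(3+\zeta)/2}\qquad\text{for }1\ll m\ll M. \tag{8}
$$

*More generally, let the kernel depend on $M$, with $k_0,k_1,\delta$ fixed and $(1-a)\ell^2\to\alpha\in\mathbb R$. Then, in the same range,*

$$
c_m=(1+o(1))\,\frac{\sqrt J}{\ell^2}\,W_\alpha\!\left(\frac{\ln m}{\ell}\right)m^{-(3+\zeta)/2}, \tag{9}
$$

*where $W_\alpha=e^w$ and $w$ is the unique solution of*

$$
w''=2e^w-\alpha\quad\text{on }(0,1),\qquad w(0^+)=w(1^-)=+\infty. \tag{10}
$$

## III. Number and Mass Fluxes for the Truncated Equation

We write $X\lesssim Y$ if $X\le CY$, with $C$ independent of $M$, of the masses and of the solution. We write $X\asymp Y$ if this holds both ways. Throughout, $M$ is large.

Regard each collision as the absorption of the lighter cluster by the heavier one. For $i\le j$ let $r_{ij}=Q_{ij}n_i$, halved when $i=j$. Pairs $\{i,j\}$ then merge at rate $r_{ij}n_j$. A cluster of mass $m$ grows at rate $\beta_m$ and is absorbed at rate $\kappa_m$, where

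$$
\beta_m=\sum_{i\le m}r_{im},\qquad \kappa_m=r_{mm}+\sum_{j>m}Q_{mj}n_j .
$$

Put $\Lambda_m=\beta_m+\kappa_m$, $u_m=\Lambda_mn_m$, $P_j(i)=r_{ij}/\Lambda_j$ and $f_i=n_i/N$. Equation (1) becomes

$$
u_m=s_m+\sum_{i\le m/2}P_{m-i}(i)\,u_{m-i}. \tag{11}
$$

The number of clusters growing past $m$ per unit time is

$$
\Phi_m=\sum_{i\le j\le m<i+j}r_{ij}n_j=\sum_{i\le j\le m<i+j}P_j(i)\,u_j,\qquad\Phi_0=0. \tag{12}
$$

Going from $m-1$ to $m$ adds the pairs with $j=m$ and removes those with $i+j=m$. Hence

$$
\Phi_m-\Phi_{m-1}=s_m-\kappa_mn_m,\qquad \beta_mn_m\le\Phi_m,\qquad u_m\le\Phi_{m-1}+s_m\le S. \tag{13}
$$

In particular, $\Phi_m$ is nonincreasing for $m\ge m_0$.

Multiplying Eq. (1) by $m$ and summing over $m\le R$ gives the mass flux,

$$
\sum_{m\le R}ms_m=\sum_{i\le R<j}k_{ij}\,(in_i)(j^an_j)+R\Phi_R+E_R, \tag{14}
$$

where

$$
E_R=\sum_{i\le j\le R<i+j}(i+j-R)\,r_{ij}n_j .
$$

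Since $0\le E_R\le R\Phi_R$, the choice $R=M$ shows that $\Phi_M\asymp1/M$.

Next we collect some bounds. Summing Eq. (11) gives $S\le\sum u_m\le2S$, because the total gain by collisions is at most half the total loss. Since $Q_{ij}\asymp i^a+j^a$, we have $\Lambda_m\asymp m^aN+Z$ and $NZ\asymp1$. Thus $n_1=s_1/\Lambda_1\asymp1/Z\asymp N$. It follows that

$$
N^2\asymp L^{-a},\quad \beta_m\asymp m^aN,\quad \kappa_m\lesssim Z,\quad P_j(i)\lesssim f_i,\quad f_m\asymp\frac{u_m}{1+(m/L)^a}. \tag{15}
$$

The first two relations in Eq. (13) give $\Phi_{m-1}\le(1+\kappa_m/\beta_m)\Phi_m$, so

$$
\Phi_{m-1}\le\left[1+C(L/m)^a\right]\Phi_m. \tag{16}
$$

Finally, the definitions of $\Phi_m$ and $E_R$ give

$$
\Phi_m\lesssim(m/L)^a\sum_{i\le j\le m<i+j}f_if_j,\qquad E_R\lesssim\max_{R/2<j\le R}u_j\,\sum_{i\le R}i^2f_i. \tag{17}
$$

The following lemma recovers individual concentrations from the number flux. Its proof adapts the classical proof of the renewal theorem [15].

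**Lemma.** *Consider a sequence of solutions and masses with $m/L\to\infty$. By Eq. (16), choose $\epsilon=C(L/m)^a$ so that $\Phi_{j-1}\le e^\epsilon\Phi_j$ for $m/3\le j\le m$. Suppose that*

$$
\lim_{i_0\to\infty}\ \limsup\sum_{i_0<i\le m}if_ie^{\epsilon i}=0. \tag{18}
$$

*Then $\Phi_m=(1+o(1))\,m^an_m\sum_{i\le m}in_i$.*

*Proof.* By Eq. (13), $u_{m-t}\le e^{\epsilon(t+1)}\Phi_m$ for $0\le t\le2m/3$. From any subsequence we can therefore extract one along which $f_i\to f_i^*$ and $u_{m-t}/\Phi_m\to v_t\in[0,1]$, for all fixed $i\ge1$ and $t\ge0$.

We have $\sum_{i>m}f_i\le(L/m)^a\to0$. With Eq. (18), this shows that $f^*$ is a probability distribution of finite mean. Also $f_1^*>0$, since $n_1\asymp N$. For fixed $t$, Eqs. (2), (15) and (18) give $\Lambda_{m-t}\sim(m-t)^aN$. Hence $P_{m-t}(i)\to f_i^*$.

Divide Eq. (11), taken at $m-t$, by $\Phi_m$. Equation (18) controls the tail of the sum, and in the limit

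$$
v_t=\sum_{i\geq1}f_i^*v_{t+i}.
$$

The same formula extends $v$ to a bounded sequence on all of $\mathbb Z$. By the Choquet–Deny theorem [15], a bounded solution of this equation on $\mathbb Z$ is constant when $f^*$ is a probability distribution with $f_1^*>0$. So $v_t=v_0$.

Now divide Eq. (12) by $\Phi_m$. The terms with $i>i_0$ contribute at most $C\sum_{i_0<i\le m}if_ie^{\epsilon i}$. In the limit, $1=v_0\sum if_i^*$. Since $u_m\sim m^aNn_m$, this is the claim. ∎

## IV. The Nonlocal Cascade

In this section $a>1$ is fixed and we prove Theorem 1.

### A. The scale $L$ is logarithmic

We have $\Phi_1\asymp L^{-a}$ and $\sum_m\ln[1+C(L/m)^a]\lesssim L$. Iterating Eq. (16) gives $L^{-a}\lesssim e^{CL}/M$. Hence $L\gtrsim\ell$.

Fix $b>0$ and let $F_t=\sum_{i\le t}f_ie^{bi}$. For $m\le\varepsilon L$, Eqs. (11) and (15) give

$$
f_m\lesssim s_m+\varepsilon^a\sum_{i<m}f_if_{m-i}.
$$

Thus $F_t\le Ce^{bm_0}+C\varepsilon^aF_{t-1}^2$ for $t\le\varepsilon L$. If $\varepsilon=\varepsilon_b\le1$ is small enough, induction on $t$ yields

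$$
\sum_{i\le\varepsilon_bL}f_ie^{bi}\le2Ce^{bm_0}. \tag{19}
$$

Take $b=1$. Equation (17) and the monotonicity of $\Phi$ give

$$
\Phi_m\lesssim e^{-\min(m,\,\varepsilon_1L)}\qquad\text{for all }m\le M.
$$

At $m=M$ this implies $L\lesssim\ell$. Therefore $L\asymp\ell$.

Equation (16) also gives $\Phi_m\lesssim\Phi_M\asymp1/M$ for $m\ge L^{a/(a-1)}$. For $i>m_0$ we have $f_i\lesssim(L/i)^a\Phi_{i-1}$. We insert the two bounds on $\Phi$, splitting sums at $L^{a/(a-1)}$, and use Eq. (19) for the smallest masses. For each fixed $\varepsilon>0$ we obtain an $\omega>0$ such that

$$
\sum_{i>\varepsilon L}if_i\le e^{-\omega L},\qquad \sum_{i\le R}i^af_i\lesssim1+L^aR/M. \tag{20}
$$

### B. Small masses

By Eq. (20), masses below $M^{3/4}$ contribute $o(Z)$ to $Z$. Equation (2) then gives

$$
\kappa_j=(1+o(1))Z\qquad\text{uniformly for }j\le M^{1/2}. \tag{21}
$$

For fixed $i$ we have $\beta_i=o(Z)$ and $u_i=s_i+O(N^2)$. Hence $f_i=(s_i+o(1))/(NZ)$. Equations (19) and (20) allow us to sum over $i$, so

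$$
NZ\to S,\qquad f_i\to p_i,\qquad \sum if_i\to\bar m,\qquad N\sim\sqrt S\,L^{-a/2}. \tag{22}
$$

In particular, $\beta_j\sim j^aN$ as $j\to\infty$. Therefore, for fixed $i$ and uniformly in $i\le j\le M^{1/2}$,

$$
P_j(i)=p_i\,\frac{j^a}{j^a+L^a}+o(1). \tag{23}
$$

### C. Masses of order $L$

We now show that

$$
L^{-1}\ln u_m\ \text{ and }\ L^{-1}\ln\Phi_m\ \text{ tend to }-\int_0^x\theta\quad\text{if }m/L\to x\in(0,\infty). \tag{24}
$$

Since $u_{m+1}\le\Phi_m$, it is enough to bound $\Phi$ above and $u$ below. Fix $0<\eta<1/3$ and $B>1$. In the inductions below, $x=m/L\le B$.

*Upper bound.* Put

$$
\psi(m)=\int_0^m\theta(\eta+t/L)\,dt,\qquad A=Se^{m_0\theta(\eta)}.
$$

We claim that $u_m\le Ae^{-\psi(m)}$ for $m\le BL$. This holds for $m\le m_0$ by Eq. (13). If $m>m_0$ and the claim holds below $m$, Eq. (11) gives

$$
\frac{u_me^{\psi(m)}}A\le\sum_{i\le m/2}P_{m-i}(i)\,e^{\psi(m)-\psi(m-i)}.
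$$

Let $\varepsilon=\varepsilon_b$ with $b=\theta(\eta)+1$. We split the sum into three parts.

1. By Eqs. (3) and (23), the terms $i\le m_0$ contribute at most
$$
\frac{x^a+[x/(x+\eta)]^a}{1+x^a}+o(1).
$$
The fraction is bounded away from 1 on $[0,B]$.

2. The terms $m_0<i\le\varepsilon L$ contribute at most $C\sum f_ie^{i\theta(\eta)}$. This tends to zero by Eqs. (19) and (22).

3. For $\varepsilon L<i\le m/2$, the induction hypothesis gives $P_{m-i}(i)\lesssim u_i\le Ae^{-\psi(i)}$. Since $\theta'$ is bounded away from zero on $[\eta,\eta+B]$,
$$
\psi(i)+\psi(m-i)-\psi(m)\gtrsim i(m-i)/L\ge\varepsilon^2L.
$$
These $O(L)$ terms therefore contribute $o(1)$.

All three estimates are uniform in $m$. The sum is less than 1 for large $M$, which closes the induction. As $\psi$ is increasing and subadditive, Eq. (17) gives $\Phi_m\lesssim L^2e^{-\psi(m)}$.

*Lower bound.* Keeping only steps of size one in Eq. (11), we have $u_m\ge s_1\prod_{j<m}P_j(1)$. For $j\le L$ we have $P_j(1)\gtrsim(j/L)^a$. Consequently

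$$
u_m\ge A':=e^{-C\eta\ln(1/\eta)L}\qquad\text{for }m\le3\eta L,
$$

with $C$ independent of $\eta$. Put $\tilde\psi(m)=\int_{2\eta L}^m\theta(t/L-\eta)\,dt$. We claim that $u_m\ge A'e^{-\tilde\psi(m)}$ for $2\eta L\le m\le BL$.

This is already known up to $3\eta L$. Beyond that point, the induction hypothesis and the terms $i\le m_0$ of Eq. (11) give

$$
\frac{u_me^{\tilde\psi(m)}}{A'}\ge\frac{1+(x-\eta)^{-a}}{1+x^{-a}}+o(1)>1.
$$

This proves the claim. Letting $\eta\to0$ in both bounds gives Eq. (24).

By Eq. (16),

$$
0\le\ln(\Phi_{\lfloor BL\rfloor}/\Phi_M)\le CLB^{1-a}.
$$

Also $\ln\Phi_M=-\ell+O(1)$. Using Eq. (24) and letting $B\to\infty$, we find $\ell/L\to I$. Thus $L\sim L_0$. Equation (5) now follows from Eq. (22). Equation (6) follows from Eq. (24), since $\ln c_m=\ln u_m+O(\ln L)$ in that range.

### D. Large masses

Let $m\gg L$. Then $\epsilon\to0$ and $\epsilon m=CL(L/m)^{a-1}=o(L)$. Condition (18) follows from Eq. (19) for $i\le\varepsilon_1L$, and from Eq. (20) for larger $i$. The Lemma and Eq. (22) give

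$$
\Phi_m\sim\bar mN\,m^an_m. \tag{25}
$$

By Eqs. (17), (19) and (20), $E_M\lesssim M^{-1}\sum i^2f_i\to0$. Equation (14) therefore gives $\Phi_M\sim J/M$.

For $L\ll j\le M^{1/2}$, Eqs. (13), (21) and (25) give

$$
\frac{\Phi_{j-1}}{\Phi_j}=1+(1+o(1))\frac{L^a}{\bar mj^a}.
$$

The product of these ratios over $j>M^{1/2}$ tends to 1 by Eq. (16). Hence

$$
\ln\frac{\Phi_m}{\Phi_M}=\frac{(1+o(1))L^a}{(a-1)\bar m\,m^{a-1}}+o(1).
$$

Substituting into Eq. (25), and using $J/(\bar mN)\sim\sqrt S\,L_0^{a/2}$, we obtain Eq. (7). This proves Theorem 1.

## V. The Marginal Cascade

We now prove Theorem 2. Here $(1-a)\ell^2\to\alpha$, so $m^{a-1}\to1$ uniformly for $m\le M$. We call $1\ll m\ll M$ the inertial range, and define

$$
g_m=mn_m,\quad G_m=\sum_{i\le m}g_i,\quad H_m=\sum_{j>m}j^an_j,\quad h_m=\frac{H_m}{G_m},\quad\gamma_m=m\Phi_m .
$$

### A. First bounds

Equation (14) gives $G_RH_R\lesssim1$ and $\gamma_R\le J$ for every $R$. The pair $(R,R)$ in Eq. (12) then gives $g_R\lesssim1$.

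Let $R$ be the first mass with $G_R\ge G_M/2$. Either $g_R\ge G_M/4$, or $H_R\gtrsim G_M-G_R\ge G_M/4$. In both cases $G_M\lesssim1$. Since $N\le Z\asymp G_M$ and $NZ\asymp1$, all of $N$, $Z$, $L$ and $G_m$ are of order one. Equations (13), (15) and (16) now give

$$
u_m\asymp g_m\lesssim\frac{\gamma_m}m,\qquad\left|\ln\frac{\gamma_j}{\gamma_m}\right|\lesssim\left|\ln\frac jm\right|,\qquad\gamma_1\asymp\gamma_M\asymp1. \tag{26}
$$

The ratio $h_m$ is nonincreasing, with $h_M=0$ and $|h_j-h_m|\lesssim|G_j-G_m|$.

### B. The local exponent

Call a mass $R$ *$A$-regular* if

$$
A\le R\le M/A\qquad\text{and}\qquad\sum_{R/A<j\le AR}g_j\le1/A.
$$

Since $G_M\lesssim1$, the number of powers of two up to $M$ which are not $A$-regular is bounded in terms of $A$. We claim that, along any sequence of $A$-regular masses with $A\to\infty$,

$$
\log_2(\gamma_{2R}/\gamma_R)=1-h_R+o(1). \tag{27}
$$

To see this, sum Eq. (12) over $xR<m\le x'R$, where $1\le x<x'\le2$. Only $R/2<j\le2R$ occurs, and each pair $(i,j)$ is counted at most $i$ times.

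By Eq. (26), pairs with $i>R/A$ contribute $O(\gamma_R/A)$. So do pairs with $j$ within $R/A$ of an endpoint. Each remaining pair is counted $i$ times if $xR<j\le x'R$, and is not counted otherwise. Regularity and Eq. (2) give

$$
\sum_{i\le R/A}ir_{ij}=j\,[G_R+o(1)],\qquad\kappa_j=H_R+o(1)\qquad(R\le j\le2R).
$$

Using Eq. (13) as well, we obtain

$$
\sum_{xR<m\le x'R}\Phi_m=G_R\sum_{xR<j\le x'R}g_j+o(\gamma_R),
$$

$$
\Phi_{\lfloor xR\rfloor}-\Phi_{\lfloor x'R\rfloor}=H_R\sum_{xR<j\le x'R}\frac{g_j}j+o(\Phi_R).
$$

By Eq. (26), any subsequence has a further one along which $G_R\to G^*>0$, $h_R\to h^*$, and $\Phi_{\lfloor xR\rfloor}/\Phi_R$ converges uniformly on $[1,2]$ to a Lipschitz function $F$. The first relation says that the bounded functions $g_{\lceil xR\rceil}/\Phi_R$ converge weakly to $F/G^*$. The second then says that $xF'=-h^*F$. So $F(2)=2^{-h^*}$, which proves Eq. (27).

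It follows that for each $\eta>0$ the error in Eq. (27) is at most $\eta$ for all powers of two, apart from a number bounded independently of $M$. The exceptions are controlled by Eq. (26). We use this to show that $h_m\to1$ in the inertial range.

Suppose that $h_m\ge1+3\eta$ along a sequence with $m\to\infty$. Let $m'<M$ be the last mass with $h_{m'}\ge1+2\eta$. Iterating Eq. (27) upward from 1 gives $\gamma_j\lesssim j^{-\eta}$ for $j\le m'+1$. Thus $G_{m'+1}-G_m\lesssim m^{-\eta}\to0$. This contradicts $h_m-h_{m'+1}\ge\eta$.

Suppose instead that $h_m\le1-3\eta$ with $M/m\to\infty$. Let $m'$ be the first mass with $h_{m'}\le1-2\eta$. Iterating downward from $M$ gives $\gamma_j\lesssim(j/M)^\eta$ for $j\ge m'$. Since $\gamma_1\asymp1$, we have $m'>1$. Moreover $G_m-G_{m'-1}\lesssim(m/M)^\eta\to0$. This contradicts $h_{m'-1}-h_m\ge\eta$.

Thus $h_m\to1$. Because $G_m+H_m=G_M+o(1)$, both $G_m$ and $H_m$ equal $G_M/2+o(1)$ throughout the inertial range. This has two consequences.

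First, any sequence of masses in that range is $A$-regular for some $A\to\infty$. So $\gamma_{2R}/\gamma_R\to1$ there. Together with Eq. (26), this gives

$$
\gamma_j\lesssim\gamma_m\max(j/m,\,m/j)^{\delta/2}\qquad\text{for all }j,m\le M. \tag{28}
$$

Second, condition (18) holds in the inertial range, since $\epsilon m\lesssim1$ and $\sum_{i_0<i\le m}if_i\lesssim G_m-G_{i_0}$. The Lemma gives

$$
\gamma_m\sim mg_mG_m. \tag{29}
$$

Summing over a dyadic interval shows that $\gamma_R\lesssim G_{2R}-G_R\to0$.

### C. Reduction to a differential equation

By Eqs. (2), (26) and (28), replacing $k_{ij}$ by 1 in Eq. (14) causes an error of at most

$$
C\sum_{i\le R}g_i\,(i/R)^\delta\sum_{j>R}g_j\,(R/j)^\delta\lesssim\gamma_R^2.
$$

Similarly, Eq. (17) gives $E_R\lesssim(\gamma_R/R)\sum_{i\le R}\gamma_i\lesssim\gamma_R^2$. Hence, for $R\ge m_0$,

$$
J-G_RH_R=\gamma_R+O(\gamma_R^2). \tag{30}
$$

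In particular, $G_R$ and $H_R$ tend to $\sqrt J$ in the inertial range. We now set $J=1$, by the scaling $n\to n/\sqrt J$, $s\to s/J$.

Let $G(x)$ be the piecewise linear interpolation of $G_m$. Define

$$
H(x)=\int_x^Mt^{a-1}G'(t)\,dt,\qquad Y=1-GH,\qquad D=x^{a-1}G-H.
$$

With $R=\lceil x\rceil$, Eqs. (26) and (28) show that $G(x)-G_R$ and $H(x)-H_R$ are $O(\gamma_R/R)$. Let a dot denote differentiation with respect to $\sigma=\ln x$. In the inertial range, Eqs. (29) and (30) give

$$
Y\sim\gamma_R\sim\dot G\sim R^2n_R,\qquad Y\to0,\qquad G\to1. \tag{31}
$$

Direct differentiation gives the exact equations

$$
\dot Y=D\,\dot G,\qquad\dot D=2x^{a-1}\dot G+(a-1)x^{a-1}G .
$$

Fix a small $\eta>0$. Choose $A$ so that, on $[A,M/A]$ and for large $M$, we have $Y\le1/2$ and the ratios $\dot G/Y$, $Y/\gamma_R$ and $G$ are within $\eta$ of 1. Introduce

$$
\tau=\int_{\ln A}^\sigma\frac{\dot G}Y\,d\sigma',\qquad y=\ln Y.
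$$

Then $\tau$ runs over $[0,\tau_*]$, with $\tau_*=(1+O(\eta))\ell$. We have $y_\tau=D$, which is continuous and piecewise smooth, and

$$
y_{\tau\tau}=[2+O(\eta)]\,e^y-[\alpha+O(\eta)]\,\ell^{-2}. \tag{32}
$$

By Eq. (26), the values of $Y$ at both ends are bounded below by a positive constant depending on $A$ but not on $M$.

### D. The limiting profile

We first solve Eq. (10). A solution has a minimum $w_*$. It is symmetric about the minimum and is not constant, so $W_*=e^{w_*}>\max(\alpha/2,0)$. With $t=w-w_*$, the first integral is

$$
w'^2=4W_*(e^t-1)-2\alpha t.
$$

The boundary conditions therefore amount to

$$
\int_0^\infty\frac{dt}{\sqrt{4W_*(e^t-1)-2\alpha t}}=\frac12. \tag{33}
$$

The left side decreases continuously and strictly from $\infty$ to $0$ as $W_*$ increases over its range. So $W=W_\alpha$ exists and is unique. Near the endpoints $|w'|\sim2e^{w/2}$, which gives

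$$
W(\xi)=W(1-\xi),\qquad\lim_{\xi\to0}\xi^2W(\xi)=1,\qquad\left|\frac{W'}W\right|\lesssim\frac1{\xi(1-\xi)}. \tag{34}
$$

Substitution shows that $W_0(\xi)=\pi^2/\sin^2\pi\xi$.

We use rescaled copies of $w$ as barriers, as is usual for boundary blow-up problems [16]. For constants $b,\rho>0$, put $\Delta=\tau_*+2b$ and

$$
z(\tau)=\ln\left[\frac\rho{\Delta^2}\,W\!\left(\frac{\tau+b}\Delta\right)\right].
$$

Then

$$
z_{\tau\tau}=\frac2\rho\,e^z-\frac\alpha{\Delta^2},\qquad e^z\gtrsim\rho\,\ell^{-2}.
$$

At both ends of $[0,\tau_*]$, $e^z\to\rho/b^2$ as $M\to\infty$.

Take $b=1$ and $\rho=1+C_1\eta$. Then $y<z$ at both ends. Wherever $y>z$, Eq. (32) gives

$$
(y-z)_{\tau\tau}\ge(2-C\eta-2/\rho)\,e^z-C\eta\,\ell^{-2}>0,
$$

provided that $C_1$ is a large enough constant, independent of $\eta$ and $A$, and that $\eta$ is small. A convex function cannot be positive inside an interval and vanish at its ends. Hence $y\le z$ everywhere.

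Next take $\rho=1-C_1\eta$, and $b=b(A)$ so large that $y>z$ at both ends. Wherever $y<z$, the same calculation gives $(y-z)_{\tau\tau}<0$. Hence $y\ge z$ everywhere for this choice.

In the inertial range, for either choice of $b$,

$$
\tau+b=(1+O(\eta))\,\sigma,\qquad\tau_*-\tau+b=(1+O(\eta))(\ell-\sigma).
$$

By Eq. (34), both barriers then satisfy $e^z=(1+O(\eta))\,\ell^{-2}W(\sigma/\ell)$. Since $\eta$ is arbitrary, Eq. (31) gives

$$
m^2n_m\sim\ell^{-2}W(\ln m/\ell).
$$

Restoring $J$ and using $m^{-\mu-2}\sim m^{-(3+\zeta)/2}$, we obtain Eq. (9). Equation (8) is the case $\alpha=0$. This proves Theorem 2.

## VI. Universal and Non-universal Cases

For $a=1$ the locality criterion fails, but Eq. (8) depends on the source only through $J$. It does not depend on $k_{ij}$ at all. Moreover,

$$
c_m\sim\frac{\sqrt J}{\ln^2m}\,m^{-(3+\zeta)/2}\qquad\text{for }m\gg1,\ \ln m\ll\ell,
$$

so the position of the sink also drops out in this range.

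For $a>1$ the dependence on the source anticipated in [1] is real. A monomer source has

$$
I=I_1=\int_0^\infty\ln(1+x^{-a})\,dx=\frac\pi{\sin(\pi/a)}.
$$

For a general source, Jensen's inequality in Eq. (3) gives $I\le I_1/\bar m$. The constant in Eq. (7) therefore satisfies

$$
\sqrt S\,I^{-a/2}\ge\bar m^{(a-1)/2}\sqrt J\,I_1^{-a/2}.
$$

At fixed mass flux, every other source produces a strictly larger amplitude than the monomer source.

For a monomer source, Theorem 1 gives

$$
c_m\sim\sqrt J\left[\frac{\sin(\pi/a)}\pi\,\ln M\right]^{a/2}M^{-1}m^{-\nu},\qquad(\ln M)^{a/(a-1)}\ll m\le M. \tag{35}
$$

This confirms the powers of $m$ and $M$ in Eq. (4), but the ratio of Eq. (35) to Eq. (4) diverges like $(\ln M)^{(a-1)/2}$. The differential approximation replaces $e^\theta-1$ by $\theta$ in Eq. (3). That replacement fails for $m\lesssim L$, which is the range that determines $I$. The constant $I_1$ agrees with the one in the quasi-static theory of [8], where $\ln t$ plays the role of $\ln M$.

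## VII. Examples: the Shear, Free-Molecular and Sum Kernels

The shear kernel $(i^{1/3}+j^{1/3})^3$ satisfies Eq. (2) with $\mu=0$, $\nu=1$ and $\delta=1/3$. Its inertial range spectrum is

$$
c_m\sim\frac{\pi^2\sqrt J}{m^2\ln^2\!M\,\sin^2(\pi\ln m/\ln M)},
$$

the same as for $K_{ij}=i+j$. In both cases the total mass $G_M$ tends to $2\sqrt J$.

The free-molecular kernel $(i^{1/3}+j^{1/3})^2(1/i+1/j)^{1/2}$ has $\mu=-1/2$ and $\nu=2/3$. With a monomer source,

$$
c_m\sim\sqrt J\left[\frac{\sin(\pi/7)}\pi\,\ln M\right]^{7/12}M^{-1}m^{-2/3},\qquad\ln^7\!M\ll m\le M.
$$

Finally, we check Theorem 2 against the known Kolmogorov constant of $K_{ij}=i^a+j^a$ [1, 8],

$$
C=\sqrt{\frac{J(1-a^2)\cos(\pi a/2)}{4\pi}}\sim\frac{1-a}2\sqrt J\qquad(a\uparrow1).
$$

Let $\alpha>0$, fix $0<\xi\le1/2$, and write $W_\alpha(\xi)=\frac\alpha2e^v$, so that $v>0$. Integrating the first integral of Eq. (10) from $\xi$ to the boundary gives

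$$
\xi\sqrt{2\alpha}\le\int_0^\infty\left[e^v(e^t-1)-t\right]^{-1/2}dt.
$$

The right side is finite and decreasing for $v>0$, so $v\to0$ as $\alpha\to\infty$. The amplitude in Eq. (9) thus approaches $\alpha\sqrt J/(2\ell^2)\sim(1-a)\sqrt J/2$, which is the Kolmogorov constant. Near the threshold, the Kolmogorov spectrum emerges only as $(1-a)\ln^2M$ becomes large.

## VIII. Conclusion

We have found the stationary spectrum, including its amplitude, for kernels of the form (2) which violate the locality criterion. The marginal cascade is universal and is joined to the Kolmogorov spectrum by Eq. (10). The nonlocal cascade retains the whole source through the integral $I$. In both cases the shape of the kernel at comparable masses is irrelevant to leading order.

Three questions are not addressed here. We have not quantified the error terms, which may decay only logarithmically. Kernels which vanish on the diagonal, such as that of differential sedimentation, do not satisfy Eq. (2). We have also not studied stability, and the numerical work in [7] indicates that some nonlocal stationary states give way to oscillations.
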